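\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}

\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{The size of DG categories of exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

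\begin{abstract}
Bodzenta proved that the DG category of an exceptional collection has a finite dimensional model. We determine how large such a model has to be. If the Ext quiver of the collection has $P$ paths, there is a model of dimension $P^{1/3+o(1)}$ times a polynomial in the dimension of the Ext algebra, and the exponent $1/3$ is optimal. For a fixed number $n$ of objects and Ext spaces of dimension at most $d$, the optimal bound has order exactly $d^{\lceil n/3\rceil}$. We extend the latter result to filtered $A_\infty$ algebras.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Bondal and Kapranov \cite{BK}, a full exceptional collection $\langle \mathcal{E}_1,\ldots,\mathcal{E}_n\rangle$ on a smooth projective variety $X$ identifies $D^b(X)$ with the category of perfect modules over a DG category $\cC$ with $n$ objects. The main theorem of \cite{Bod} says that $\cC$ can be chosen ordered and finite dimensional. The model is obtained by applying the bar and cobar constructions to the minimal $A_\infty$ model of $\cC$.

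Later work has concentrated on the existence of finite dimensional models. Orlov in \cite{Or2} characterises the perfect categories of finite dimensional DG algebras with separable semisimple part by embeddings into categories with full separable semi-exceptional collections. Raedschelders, Rizzardo and Van den Bergh in \cite{RRV} give an Auslander construction for filtered $A_\infty$ algebras, and Raedschelders and Stevenson in \cite{RS} use it to find finite dimensional models of proper connective DG algebras. An example of Efimov \cite{Ef} shows that properness alone is not sufficient.

In this paper we find the size of the smallest model in the worst case. Let $N$ be the dimension of the Ext algebra of the collection. Let $P$ be the number of paths in the quiver with $\dim\mathrm{Ext}^*(\mathcal{E}_i,\mathcal{E}_j)$ arrows from $i$ to $j$ for $i<j$. This number can be exponential in $N$. The model of \cite{Bod} has dimension at least $P$, and the $A_\infty$ Yoneda embedding of \cite{LH} gives the bound $N^4P$. We know of no earlier estimate with a smaller power of $P$. Over any field we construct an ordered model of dimension at most
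$$
24\,N^8\,2^{5\sqrt{\log_2P}}\,P^{1/3}
$$
(Theorem \ref{thm_paths}). Conversely, for any prescribed nonzero dimensions of the Ext spaces there is a category all of whose models have dimension at least $P^{1/3}/2n$ (Theorem \ref{thm_lower}).

For collections of a given length the answer is more precise. If all Ext spaces have total dimension $d$, the model of \cite{Bod} has dimension of order $d^{n-1}$. We show that the optimal bound lies between
$$
n^{-2}\,d^{\lceil n/3\rceil}\qquad\text{and}\qquad n^4(2d+2)^{\lceil n/3\rceil}
$$
(Theorems \ref{thm_length} and \ref{thm_lower}). For six objects, for instance, the order drops from $d^5$ to $d^2$. In terms of $N$ alone the optimal bound is $2^{2N/15+O(\sqrt N)}$.

To construct the model we divide the collection into three intervals and strictify them one after another, so that their contributions to the dimension are added rather than multiplied. The lower bounds come from counting the parameters of a Massey product. They apply to all quasi-isomorphic DG algebras, ordered or not. Over $\mathbb{C}$ the exponent $1/3$ remains optimal even up to Morita equivalence.

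\section{DG categories and their models}

We work over an arbitrary field $k$. The dimension of a graded vector space is its total dimension. Our reference for $A_\infty$ categories is \cite{LH}.

\subsection*{Ordered models}

Let $n\geq2$. A DG category $\cD$ with objects $1,\ldots,n$ is \emph{ordered} if $\cD(i,i)=k\cdot\id$ and $\cD(i,j)=0$ for $i>j$. Its \emph{total algebra} is $\bigoplus_{i,j}\cD(i,j)$, and $\dim\cD$ is the dimension of this algebra.

We call a DG category $\cC$ with objects $1,\ldots,n$ \emph{exceptional} if $H(\cC)$ is ordered and finite dimensional. A \emph{model} of $\cC$ is a DG category joined to $\cC$ by a chain of quasi-isomorphisms which are the identity on objects.

For an exceptional category $\cC$ we put
$$
d_{ij}=\dim H(\cC)(i,j)\quad(i<j),\qquad N=n+\sum_{i<j}d_{ij},
$$
and we denote by $d$ a positive integer bounding all the $d_{ij}$. The \emph{Ext quiver} of $\cC$ has $d_{ij}$ arrows from $i$ to $j$. Let $P(i,j)$ be the number of paths from $i$ to $j$, with $P(i,i)=1$, and let $P=\sum_{i,j}P(i,j)$.

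We write $\Tw\cT$ for the DG category of one-sided twisted complexes over a DG category $\cT$, see \cite{BK}. The \emph{length} of a twisted complex is the number of its terms. DG functors extend to twisted complexes. The complex $\Hom(X,Y)$ has a finite filtration whose quotients are shifts of $\cT(a,b)$, one for each term $a$ of $X$ and each term $b$ of $Y$. Hence a functor which is a quasi-isomorphism on all these $\cT(a,b)$ is a quasi-isomorphism on $\Hom(X,Y)$.

\subsection*{The universal DG category}

We recall the construction of \cite[Section 2]{Bod}. Let $A$ be a strictly unital minimal $A_\infty$ model of $\cC$. Its bar cocategory $C$ has the paths of the Ext quiver as a basis. Let $\bar C$ be the span of the nontrivial paths. The cobar construction $\cQ=\Omega(C)$ is an ordered model of $\cC$. There is an $A_\infty$-quasi-isomorphism $A\to\cQ$, and every strictly unital $A_\infty$ functor from $A$ to a DG category factors through a DG functor defined on $\cQ$.

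As a graded category $\cQ$ is freely generated by $\bar C[-1]$. Thus it has a basis consisting of paths cut at some of their interior vertices. For example, if all $d_{ij}$ are equal to $d$ then $\dim\cQ(1,n)=d(2d+1)^{n-2}$. For an interval $I\subset\{1,\ldots,n\}$ the full subcategory $\cQ_I$ is the cobar construction of the cocategory $C_I$ of paths in $I$.

The differential of a generator of $\cQ$ involves only generators given by shorter paths. Consequently, a DG functor $\cP\to\cQ$ which is the identity on objects and a surjective quasi-isomorphism on morphisms has a section: one lifts the generators by induction on the number of arrows.

\subsection*{Changing objects}

We use a variant of the category of morphisms of \cite{Dr}. Let $F\colon\cA\to\cT$ and $\Phi\colon\cB\to\cT$ be DG functors. The objects of the DG category $(F\downarrow\Phi)$ are triples $(a,b,\alpha)$, where $\alpha\colon F(a)\to\Phi(b)$ is closed of degree zero. Its morphisms are
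$$
\Hom((a,b,\alpha),(a',b',\alpha'))=\cA(a,a')\oplus\cB(b,b')\oplus\cT(F(a),\Phi(b'))[-1],
$$
with
\begin{align*}
\partial(f,g,h)&=(\partial f,\ \partial g,\ \alpha'F(f)-\Phi(g)\alpha-\partial h),\\
(f',g',h')(f,g,h)&=(f'f,\ g'g,\ h'F(f)+(-1)^{|g'|}\Phi(g')h).
\end{align*}
The projections to $\cA$ and to $\cB$ are DG functors.

\begin{lem}\label{lem_transport}
Let $F\colon\cQ\to\cT$ and $\Phi\colon\cB\to\cT$ be DG functors and let $\alpha_i\colon F(i)\to\Phi(b_i)$ be closed morphisms of degree zero. Assume that for $i<j$ the map
$$
\cB(b_i,b_j)\to\cT(F(i),\Phi(b_j)),\qquad g\mapsto\Phi(g)\alpha_i,
$$
is a quasi-isomorphism. Then there is a DG functor $G\colon\cQ\to\cB$ with $G(i)=b_i$ such that $\Phi(G(f))\alpha_i$ is cohomologous to $\alpha_jF(f)$ for every closed $f\in\cQ(i,j)$.
\end{lem}

\begin{proof}
Let $\cP$ be the ordered category in which $\cP(i,j)$, for $i<j$, is the complex of morphisms from $(i,b_i,\alpha_i)$ to $(j,b_j,\alpha_j)$ in $(F\downarrow\Phi)$. The projection $\cP(i,j)\to\cQ(i,j)$ is surjective. Its kernel is a shifted cone of the map in the statement, so it is acyclic. Choose a section $\cQ\to\cP$ and let $G$ be its second component. The third component gives the required homotopy.
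\end{proof}

\begin{cor}\label{cor_transport}
Let $X_i\in\Tw\cQ$ be homotopy equivalent to $i$ for $i=1,\ldots,n$. Let $\cR$ be an ordered DG category given by subcomplexes $\cR(i,j)\subset\Hom(X_i,X_j)$, $i<j$, closed under composition. If these inclusions are quasi-isomorphisms, then there is a quasi-isomorphism $\cQ\to\cR$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem_transport} to the functors $\cQ\to\Tw\cQ\leftarrow\cR$ and to homotopy equivalences $\alpha_i\colon i\to X_i$.
\end{proof}

\section{Construction of small models}

A \emph{system of weights} is a sequence of real numbers $1\leq w_1\leq\ldots\leq w_n$ such that
$$
P(i,j)\leq w_j/w_i\qquad\text{for }i\leq j.
$$
We fix one for now. For an interval $I$ put $\rho(I)=\max_{i,j\in I}w_j/w_i$, with $\rho(\emptyset)=0$.

\subsection*{Modules}

The next two lemmas record the sizes of two standard constructions.

\begin{lem}\label{lem_yoneda}
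Let $I$ be an initial interval of $\{1,\ldots,n\}$. There is a DG functor $F\colon\cQ\to\cS$ which is a quasi-isomorphism on $\cQ(i,j)$ whenever $i\in I$, and which satisfies $\dim\cS(F(i),F(j))\leq n^2d^2\rho(I)$ for all $i,j$.
\end{lem}

\begin{proof}
Let $\cS$ be the DG category of strictly unital right $A_\infty$ modules over the full subcategory of $A$ with objects $I$. As a graded space,
$$
\cS(M,M')=\bigoplus_{a,b\in I}\Hom_k(M(b)\otimes C(a,b),M'(a)).
$$
The Yoneda $A_\infty$ functor (see \cite[Chapter 7]{LH}) followed by restriction induces a DG functor $F\colon\cQ\to\cS$ with $F(j)=A(-,j)|_I$. The formula above gives the bound on the dimension.

The remaining assertion is the Yoneda lemma. Indeed, for $i\in I$, evaluation at $\id_i$ is a surjection $\cS(F(i),F(j))\to A(i,j)$, split by the Yoneda map. Its kernel is filtered by the complexes $\Hom_k(B_a,A(a,j))$ for $a<i$, where $B_a=\bigoplus_bA(b,i)\otimes C(a,b)$ is the one-sided bar complex. The differential of $B_a$ induces an isomorphism from the summand $b=i$ to the subcomplex formed by the other summands. Hence $B_a$ is acyclic.
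\end{proof}

\begin{lem}\label{lem_resolution}
Let $I$ be an interval and $\cR$ an ordered model of $\cQ_I$. Let $M$ be a left DG $\cR$-module with $\dim H(M(b))\leq d$ for all $b\in I$. Then $M$ has a semi-free resolution $W\to M$ with at most $d\sum_{a\in I}P(a,b)$ generators at each object $b$.
\end{lem}

\begin{proof}
We add generators in the increasing order of $b$. Suppose that $W'\to M$ is a quasi-isomorphism at all objects $a<b$, where $W'$ is semi-free with $g_a$ generators at $a<b$ and no others. Adjoin generators at $b$ which kill a basis of the cohomology of $\Cone(W'(b)\to M(b))$. Since $\cR$ is ordered, this changes nothing at the objects $a<b$ and produces a quasi-isomorphism at $b$. The number of new generators is
$$
g_b\leq d+\dim H(W'(b))\leq d+\sum_{a<b}g_ad_{ab}.
$$
The numbers $d\sum_{a\in I}P(a,b)$ satisfy the same recursion with equality.
\end{proof}

\subsection*{Models with few cuts}

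A path with $r$ arrows contributes $2^{r-1}$ basis elements to $\cQ$. This is harmless when $n$ is fixed, but in general it would change the exponent of $P$. We remove most of the cuts by replacing the objects with short twisted complexes.

\begin{dfn}\label{dfn_small}
Let $\ell,\lambda\geq1$. An interval $I$ is \emph{$(\ell,\lambda)$-small} if there are twisted complexes $X_i\in\Tw\cQ_I$, $i\in I$, and an ordered DG category $\cR_I$, given by subcomplexes $\cR_I(i,j)\subset\Hom(X_i,X_j)$ closed under composition, such that
\begin{enumerate}
\item $X_i$ has length at most $\ell$ and is homotopy equivalent to $i$;
\item for $i<j$ the inclusion $\cR_I(i,j)\subset\Hom(X_i,X_j)$ is a quasi-isomorphism;
\item $\dim\cR_I(i,j)\leq\lambda w_j/w_i$ for $i\leq j$.
\end{enumerate}
\end{dfn}

Taking $X_i=i$ and $\cR_I=\cQ_I$, we see that an interval with at most $e+1$ elements is $(1,2^e)$-small.

\begin{prop}\label{prop_cuts}
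Assume that $w_n\leq P$ and put $K=2^{\sqrt{\log_2P}}$. Then every interval $I$ is $(2nK,\,8n^2K^4)$-small.
\end{prop}

\begin{proof}
Divide $I$ into the \emph{segments} $\{j\in I\mid K^s\leq w_j<K^{s+1}\}$. They are intervals, and the number $t$ of nonempty ones is at most $1+\sqrt{\log_2P}$. Thus $2^t\leq2K$. All tensor products in this proof are taken over the algebra $k^I$ of trivial paths.

Write $C_I=C_0\oplus C_+$, where $C_0$ is spanned by the paths contained in one segment and $C_+$ by the others. The differential preserves the endpoints of paths, so it preserves both summands, and $C_0$ is a DG subcocategory. Let $Z$ be the span of the nontrivial paths whose first arrow and last arrow each join two different segments. Splitting off the parts of a path which lie in its first and last segments gives an isomorphism of graded $C_0$-bicomodules
$$
C_+\simeq C_0\otimes Z\otimes C_0 .
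$$

For $i\in I$ consider the right DG $C_0$-comodule
$$
E_i=\Cone\bigl(C_0(-,i)\to C_0(-,i)/k\cdot1_i\bigr)[-1].
$$
The inclusion $k\cdot1_i\to E_i$ is a quasi-isomorphism. As $P(a,i)\leq K$ for $a$ in the segment of $i$, we have $\dim E_i\leq2nK$. The graded comodule $C_0(-,i)/k\cdot1_i$ is cofree on the arrows of $C_0$ ending at $i$. Hence $E_i\simeq U_i\otimes C_0$ as a graded comodule, for some graded $k^I$-module $U_i$.

Let $X_i=\bigoplus_aE_i(a)\otimes_k a$ be the twisted complex whose twisting is the sum of the differential of $E_i$ and of the coaction followed by the canonical map $\bar C_0\to\cQ_I$. It has length $\dim E_i$. The cone of the morphism $i\to X_i$ is an iterated extension of objects of $\cQ_I$ tensored with acyclic complexes. So this morphism is a homotopy equivalence, which gives (1).

We have $\Hom(X_i,X_j)=E_j\otimes\cQ_I\otimes E_i^*$, and $\cQ_I$ is spanned by words whose letters belong to $\bar C_0[-1]$ or to $C_+[-1]$. Let $u$ be the number of letters of the first kind and $v$ the number of letters of the second kind. The differential of $\Hom(X_i,X_j)$ is a sum $\partial_0+\partial_1$, where $\partial_0$ preserves $u$ and $\partial_1$ increases it by one. Here $\partial_1$ consists of the two coactions and of those cuts of a letter in which at least one piece lies in $\bar C_0$. In particular, it preserves $v$. Composition is additive in $u$. Therefore $\partial_1$ is a derivation, $\partial_1^2=0$ and $\partial_0\partial_1+\partial_1\partial_0=0$. It follows that the spaces
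$$
\cR_I(i,j)=\{f\in\Hom(X_i,X_j)\mid u(f)=0,\ \partial_1f=0\},\qquad i<j,
$$
are subcomplexes closed under composition.

For a left comodule $M$ over the graded cocategory $C_0$ let
$$
\mathsf{R}(M)=\bigoplus_{u\geq0}C_0\otimes(\bar C_0[-1])^{\otimes u}\otimes M
$$
be its cobar resolution. Its cohomology is $M$, placed in $u=0$. By the descriptions of $C_+$ and $E_j$ above, the part of $(\Hom(X_i,X_j),\partial_1)$ with a given $v$ is the tensor product of complexes
$$
U_j\otimes\bigl(\mathsf{R}(C_0)\otimes Z[-1]\bigr)^{\otimes v}\otimes\mathsf{R}(E_i^*).
$$
By the K\"unneth formula its cohomology is concentrated in $u=0$. Thus $\Hom(X_i,X_j)/\cR_I(i,j)$ is a finite double complex which is exact for $\partial_1$. This proves (2).

The same computation shows that, up to shifts,
$$
\cR_I(i,j)\simeq(U_j\otimes E_i^*)\oplus\bigoplus_{v\geq1}E_j\otimes Z\otimes(C_0\otimes Z)^{\otimes(v-1)}\otimes E_i^* .
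$$
If $i$ and $j$ lie in the same segment, only the first summand can be nonzero, and it has dimension at most $(2nK)^2$. Otherwise the first summand vanishes. A basis element of $Z\otimes(C_0\otimes Z)^{\otimes(v-1)}$ is a path with a factorisation in which every factor from $C_0$ is the whole intersection of the path with a segment. The factorisation is determined by the set of these segments. So for all $v$ together there are at most $2^tP(a,b)$ basis elements going from $a$ to $b$. If $E_i(a)$ and $E_j(b)$ are nonzero, then $w_a\geq w_i/K$ and $w_b\leq w_j$, whence $P(a,b)\leq Kw_j/w_i$. In both cases
$$
\dim\cR_I(i,j)\leq(2nK)^2\cdot2K\cdot Kw_j/w_i,
$$
which is (3).
\end{proof}

\subsection*{Three intervals}

The following proposition is the main step. The category $\cT$ in its proof is modelled on the Isbell envelope of a category, whose objects are a left module and a right module together with a pairing.

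\begin{prop}\label{prop_three}
Let $\{1,\ldots,n\}$ be divided into consecutive, possibly empty, intervals $I_1,I_2,I_3$ and put $\rho_s=\rho(I_s)$. If $I_2$ and $I_3$ are $(\ell,\lambda)$-small, then $\cC$ has an ordered model $\cD$ such that for $i<j$
$$
\dim\cD(i,j)\leq\max\bigl\{\lambda\rho_2,\ \ 2\ell^2n^2d^2\rho_1+\ell\lambda n^2d\rho_3\bigr\}.
$$
\end{prop}

\begin{proof}
\emph{Step 1: the outer intervals.} For $i\in I_3$ let $X_i$ be as in Definition \ref{dfn_small}, and put $X_i=i$ for $i\notin I_3$. Let $\cQ'$ be the ordered category which equals $\cR_{I_3}$ on $I_3$ and has $\cQ'(i,j)=\Hom(X_i,X_j)$ for all other pairs $i<j$. These complexes are closed under composition because $I_3$ is an interval. Corollary \ref{cor_transport} gives a quasi-isomorphism $q\colon\cQ\to\cQ'$.

The functor of Lemma \ref{lem_yoneda} for $I_1$ induces a DG functor $F'\colon\cQ'\to\cS'=\Tw\cS$. It is a quasi-isomorphism on $\cQ'(i,j)$ for $i\in I_1$ and $i<j$.

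\emph{Step 2: a category of triples.} Let $\cM$ be the DG category of left DG $\cR_{I_3}$-modules. An object $s\in\cS'$ defines the module $L_s=\cS'(s,F'(-))|_{I_3}$, and this gives a DG functor $L\colon\cS'\to\cM^{\mathrm{op}}$. Put $\cT=(L\downarrow\id_{\cM^{\mathrm{op}}})$ and let $\pi\colon\cT\to\cS'$ be the projection. The objects of $\cT$ are triples $(s,W,\phi\colon W\to L_s)$, and
\begin{equation}\label{eq_T}
\cT((s,W,\phi),(s',W',\phi'))=\cS'(s,s')\oplus\cM(W',W)\oplus\cM(W',L_s)[-1].
\end{equation}

Let $M_j=\cQ'(j,-)|_{I_3}$. The functor $F'$ gives maps $\phi_j\colon M_j\to L_{F'(j)}$, strictly natural in $j$. So there is a DG functor
$$
Y\colon\cQ'\to\cT,\qquad Y(j)=(F'(j),M_j,\phi_j),\quad Y(f)=(F'(f),f^*,0).
$$
For $j\notin I_3$ choose a resolution $\varepsilon_j\colon W_j\to M_j$ as in Lemma \ref{lem_resolution}. For $j\in I_3$ the module $M_j=\cR_{I_3}(j,-)$ is free, and we take $W_j=M_j$ and $\varepsilon_j=\id$. Put
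$$
t_j=(F'(j),W_j,\phi_j\varepsilon_j),\qquad\alpha_j=(\id,\varepsilon_j,0)\colon Y(j)\to t_j .
$$
Composition with $\alpha_i$ is a map $\cT(t_i,t_j)\to\cT(Y(i),t_j)$. It is the identity on the first and third summands of \eqref{eq_T}. On the second it is the map $\cM(W_j,W_i)\to\cM(W_j,M_i)$, which is a quasi-isomorphism since $W_j$ is semi-free. Hence Lemma \ref{lem_transport} applies to $Yq$ and $\id_\cT$. It gives a DG functor $G\colon\cQ\to\cT$ with $G(j)=t_j$ such that $G(f)\alpha_i$ is cohomologous to $\alpha_jY(q(f))$ for closed $f\in\cQ(i,j)$. We claim that for $i<j$:
\begin{itemize}
\item[(a)] if $i\in I_1$, then $\pi G$ is a quasi-isomorphism on $\cQ(i,j)$;
\item[(b)] if $j\in I_3$, then $G$ is a quasi-isomorphism on $\cQ(i,j)$.
\end{itemize}
As $\pi(\alpha_i)=\id$ for all $i$, the functors $\pi G$ and $F'q$ agree on cohomology. This gives (a). For $j\in I_3$ we have $\alpha_j=\id$ and $\cM(M_j,W)=W(j)$ for every module $W$. Thus
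$$
\cT(Y(i),Y(j))=\cS'(F'(i),F'(j))\oplus\cQ'(i,j)\oplus\cS'(F'(i),F'(j))[-1].
$$
The kernel of the projection to $\cQ'(i,j)$ is a shifted cone of an isomorphism, and $Y$ is a section of this projection. So $Y$ is a quasi-isomorphism on $\cQ'(i,j)$, and (b) follows.

For $j\in I_3$ we obtain in the same way
\begin{equation}\label{eq_dimT}
\dim\cT(t_i,t_j)=2\dim\cS'(F'(i),F'(j))+\dim W_i(j).
\end{equation}
By the bound on the number of generators of $W_i$,
\begin{equation}\label{eq_dimW}
\dim W_i(j)\leq\sum_{\substack{a,b\in I_3\\ a\leq b\leq j}}d\,P(a,b)\,\lambda\frac{w_j}{w_b}\leq\lambda n^2d\rho_3 .
\end{equation}

\emph{Step 3: the middle interval.} For $i\in I_2$ let $X'_i$ be the twisted complex given by Definition \ref{dfn_small}, and put $X'_i=i$ for $i\notin I_2$. As in Step 1 we get an ordered model $\cQ''$ of $\cC$ which equals $\cR_{I_2}$ on $I_2$ and has $\cQ''(i,j)=\Hom(X'_i,X'_j)$ for the other pairs $i<j$. The functors $G$ and $\pi$ induce DG functors
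\begin{equation}\label{eq_chain}
\cQ''\xrightarrow{\ G\ }\Tw\cT\xrightarrow{\ \pi\ }\Tw\cS'.
\end{equation}
Since all terms of $X'_i$ belong to $I_2$ for $i\in I_2$, statements (a) and (b) remain true for $\cQ''$. For $i<j$ define
$$
\cD(i,j)=\begin{cases}
\cQ''(i,j)&\text{if }i,j\in I_2,\\
\Hom_{\Tw\cT}(G(X'_i),G(X'_j))&\text{if }i\notin I_1,\ j\in I_3,\\
\Hom_{\Tw\cS'}(\pi G(X'_i),\pi G(X'_j))&\text{if }i\in I_1.
\end{cases}
$$
Thus every pair $i<j$ is assigned to one of the three categories in \eqref{eq_chain}. For $i<j<l$ the category assigned to $(i,l)$ is at least as far to the right as those assigned to $(i,j)$ and $(j,l)$. We compose two morphisms by sending both along \eqref{eq_chain} to the category assigned to $(i,l)$ and composing them there. As $G$ and $\pi$ are DG functors, this composition is associative and satisfies the Leibniz rule. After adding identities we obtain an ordered DG category $\cD$ and a DG functor $\cQ''\to\cD$. By (a) and (b) the functor is a quasi-isomorphism.

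It remains to count dimensions. In the first case $\dim\cD(i,j)\leq\lambda\rho_2$. Every object has been replaced by a twisted complex at most once, in Step 1 or in Step 3. So in the third case Lemma \ref{lem_yoneda} gives $\dim\cD(i,j)\leq\ell^2n^2d^2\rho_1$. In the second case the same observation together with \eqref{eq_dimT} and \eqref{eq_dimW} gives $\dim\cD(i,j)\leq2\ell^2n^2d^2\rho_1+\ell\lambda n^2d\rho_3$.
\end{proof}

\subsection*{Upper bounds}

\begin{thm}\label{thm_paths}
Let $\cC$ be an exceptional DG category with $\dim H(\cC)=N$ whose Ext quiver has $P$ paths. Then $\cC$ has an ordered model $\cD$ with
$$
\dim\cD\leq24\,N^8\,2^{5\sqrt{\log_2P}}\,P^{1/3}.
$$
\end{thm}

\begin{proof}
Let $w_j$ be the number of paths ending at $j$. Then $1\leq w_j\leq P$, and concatenation of paths shows that $w_iP(i,j)\leq w_j$. If there is an arrow from $i$ to $j$ then $w_i<w_j$. So $\cC$ remains exceptional when its objects are renumbered in the nondecreasing order of $w_j$, and $w$ becomes a system of weights.

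Define $I_1$, $I_2$ and $I_3$ by the conditions $w_j\leq P^{1/3}$, $P^{1/3}<w_j\leq P^{2/3}$ and $P^{2/3}<w_j$ respectively. Then $\rho_s\leq P^{1/3}$ for all $s$. We may take $d\leq N$. Propositions \ref{prop_cuts} and \ref{prop_three} give a model with
$$
\dim\cD(i,j)\leq(8n^4d^2K^2+16n^5dK^5)P^{1/3}\leq24N^6K^5P^{1/3},
$$
and there are at most $N^2$ pairs $(i,j)$.

Finally, replace $\cD(i,j)$ by zero whenever there is no path from $i$ to $j$. The result is a quasi-isomorphic DG subcategory, which is ordered also for the original numbering.
\end{proof}

\begin{thm}\label{thm_length}
Let $\cC$ be an exceptional DG category with $n$ objects and $d_{ij}\leq d$ for all $i<j$. Then $\cC$ has an ordered model $\cD$ with
$$
\dim\cD\leq n^4(2d+2)^{\lceil n/3\rceil}.
$$
\end{thm}

\begin{proof}
For $i<j$ we have $P(i,j)\leq d(d+1)^{j-i-1}$, so $w_j=(d+1)^j$ is a system of weights. Put $e=\lceil n/3\rceil$ and choose the intervals so that
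$$
|I_1|\leq e-1,\qquad|I_2|\leq e+1,\qquad|I_3|\leq e.
$$
Then each of $d^2\rho_1$, $\rho_2$ and $d\rho_3$ is at most $(d+1)^e$. The intervals $I_2$ and $I_3$ are $(1,2^e)$-small. Proposition \ref{prop_three} gives
$$
\dim\cD(i,j)\leq(2+2^e)n^2(d+1)^e\leq2n^2(2d+2)^e.
$$
It remains to sum over the $n(n-1)/2$ pairs $i<j$ and add the $n$ identities.
\end{proof}

\begin{cor}\label{cor_variety}
Let $\langle\mathcal{E}_1,\ldots,\mathcal{E}_n\rangle$ be a full exceptional collection on a smooth projective variety $X$ and let $d_{ij}=\dim\mathrm{Ext}^*(\mathcal{E}_i,\mathcal{E}_j)$. Then $D^b(X)$ is equivalent to the category of perfect modules over an ordered DG category whose dimension satisfies the bounds of Theorems \ref{thm_paths} and \ref{thm_length}. The equivalence takes the $\mathcal{E}_i$ to the representable modules.
\end{cor}

\begin{proof}
Let $\cC$ be the full subcategory with objects $\mathcal{E}_i$ of an enhancement of $D^b(X)$. It is exceptional. By \cite[Theorem 1]{BK} we have $D^b(X)\simeq H^0(\Tw\cC)$, and this is the category of perfect $\cC$-modules because $D^b(X)$ is Karoubian. Replace $\cC$ by the smaller of the two models.
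\end{proof}

\section{Lower bounds}

\subsection*{Categories with one Massey product}

Fix numbers $d_{ij}$, a pair $a<b$ with $d_{ab}\neq0$ and an integer $r\geq3$. For $i<j$ let $A(i,j)$ be a space of dimension $d_{ij}$, placed in degree $2$ if $(i,j)=(a,b)$ and in degree $1$ otherwise. Let $V$ be the sum of the spaces of degree $1$, and let $V_r\subset V^{\otimes r}$ be the span of the paths from $a$ to $b$ with $r$ arrows.

A linear map $f\colon V_r\to A(a,b)$ defines a strictly unital minimal $A_\infty$ category $A_f$. We put $m_r=f$ on $V_r$ and let all other operations on arrows vanish. The $A_\infty$ relations hold because no element of $A(a,b)$ is an argument of $f$. The universal DG category $\cC_f$ of $A_f$ is exceptional and has the prescribed numbers $d_{ij}$.

\begin{lem}\label{lem_invariant}
Let $g$ be an $A_\infty$ isomorphism from the total algebra of $A_f$ to a minimal $A_\infty$ algebra $(H,m')$. Then $g_1f=m'_r\,g_1^{\otimes r}$ on $V_r$.
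\end{lem}

\begin{proof}
Each $g_s$ maps $V^{\otimes s}$ to $H^1$, and $g_1\colon V\to H^1$ is bijective. Since $m_s$ vanishes on $V^{\otimes s}$ for $s<r$, the identity for $g$ with $q\leq r$ arguments from $V$ reads
$$
g_1m_q=m'_q\,g_1^{\otimes q}+\sum_{s<q}\ \sum_{i_1+\ldots+i_s=q}\pm m'_s(g_{i_1}\otimes\ldots\otimes g_{i_s}).
$$
By induction $m'_q$ vanishes on $(H^1)^{\otimes q}$ for $q<r$. The case $q=r$ is the assertion.
\end{proof}

\begin{lem}\label{lem_trees}
Assume that the total algebra of $\cC_f$ is quasi-isomorphic to a DG algebra $R$ with $\dim R\leq D$. Then there are a linear map $\iota\colon V\to k^D$ and bilinear maps $\mu\colon k^D\times k^D\to k^D$, $\nu\colon k^D\times k^D\to A(a,b)$ such that on $V_r$
\begin{equation}\label{eq_trees}
f(v_1,\ldots,v_r)=\sum_{1\leq t<r}\pm\nu(y_{[1,t]},y_{[t+1,r]}),
\end{equation}
where
$$
y_{[s,s]}=\iota(v_s),\qquad y_{[s,u]}=\sum_{s\leq t<u}\pm\mu(y_{[s,t]},y_{[t+1,u]}).
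$$
The signs depend only on the indices.
\end{lem}

\begin{proof}
Choose a contraction of $R$ onto $H(R)$ with inclusion $i$, projection $p$ and homotopy $h$. The transfer formula of \cite{Me} gives a minimal model $(H(R),m')$ of $R$ in which $m'_r$ is expressed by the above recursion, with $i$, $h(xy)$ and $p(xy)$ in place of $\iota$, $\mu(x,y)$ and $\nu(x,y)$. For arguments of degree one all $y_{[s,u]}$ lie in $R^1$, which we identify with a direct summand of $k^D$. By uniqueness of minimal models there is an isomorphism $g$ as in Lemma \ref{lem_invariant}. Take $\iota=ig_1$, $\mu(x,y)=h(xy)$ and $\nu(x,y)=g_1^{-1}p(xy)$.
\end{proof}

\subsection*{Counting parameters}

A polynomial map $k^s\to k^t$ with $s<t$ is never surjective. For finite $k$ this follows by counting points, and for infinite $k$ from the algebraic dependence of its components. In the second part of the next proof we also cut a tree at a balanced edge. This device is standard in algebraic complexity theory, see \cite{Hy}, and \cite{AKK} for related rank bounds on tensor networks.

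\begin{thm}\label{thm_lower}
Let $k$ be any field.
\begin{enumerate}
\item For any numbers $d_{ij}$ and any pair $a<b$ with $d_{ab}\neq0$ there is an exceptional DG category with these numbers such that every DG algebra quasi-isomorphic to its total algebra has dimension at least $(P(a,b)/3n)^{1/3}$. If all $d_{ij}$ are nonzero, the pair can be chosen so that this number is at least $P^{1/3}/2n$.
\item For any $n\geq2$ and $d\geq1$ there is an exceptional DG category with $n$ objects and $d_{ij}\leq d$ such that every DG algebra quasi-isomorphic to its total algebra has dimension at least $d^{\lceil n/3\rceil}/n^2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose $r$ such that the number $P_r$ of paths from $a$ to $b$ with $r$ arrows is at least $P(a,b)/n$. Every DG algebra in question has dimension at least $N$. If $r\leq2$ then $P_r\leq N^2$, so any exceptional category with the given $d_{ij}$ will do.

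Let $r\geq3$, and let $D$ be the least integer such that the assumption of Lemma \ref{lem_trees} holds for every $f$. Fix a coordinate on $A(a,b)$. Formula \eqref{eq_trees} expresses this coordinate of $f$ as a polynomial function of $\iota$, $\mu$ and the same coordinate of $\nu$. We obtain a surjective polynomial map onto $V_r^*$. Hence
$$
P_r\leq ND+D^3+D^2\leq3D^3,
$$
and we take an $f$ for which the dimension $D$ is needed. If all $d_{ij}$ are nonzero, then $P(a,b)\geq P/n^2$ for some $a<b$.

(2) Put $e=\lceil n/3\rceil$. For $n\leq3$ it suffices to take $d_{12}=d$, so let $n\geq4$. Put $d_{i,i+1}=d_{1n}=d$, let the other $d_{ij}$ vanish, and take $(a,b)=(1,n)$ and $r=n-1$. The maps $f\colon(k^d)^{\otimes r}\to k^d$ form a space of dimension $d^n$. Define $D$ as above.

Note that $r>n-e$. In each term of \eqref{eq_trees} choose a factor $y_J$ with the longer interval $J$. If $|J|>n-e$, expand it by the recursion, and in each new term choose the longer of the two new factors. Repeat until $|J|\leq n-e$. The last interval is at least half as long as the previous one, so $2|J|\geq n-e+1\geq2e-1$. Thus $e\leq|J|\leq n-e$. Collecting the terms with the same $J$, we obtain
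$$
f(v_1,\ldots,v_r)=\sum_{e\leq|J|\leq n-e}\beta_J\bigl(\gamma_J((v_s)_{s\in J}),(v_s)_{s\notin J}\bigr),
$$
where $J$ runs over subintervals of $[1,r]$ and
$$
\gamma_J\colon(k^d)^{\otimes|J|}\to k^D,\qquad\beta_J\colon k^D\otimes(k^d)^{\otimes(r-|J|)}\to k^d
$$
are linear maps. The pair $(\gamma_J,\beta_J)$ has $D(d^{|J|}+d^{n-|J|})\leq2Dd^{n-e}$ coefficients, and there are fewer than $n^2/2$ intervals. As every $f$ is of this form, $n^2Dd^{n-e}\geq d^n$.
\end{proof}

\subsection*{Morita equivalence}

The theorem of \cite{Bod} asks only for an equivalence of derived categories. One could therefore hope to do better by passing to another generator. The next proposition shows that over $\mathbb{C}$ this does not lower the exponent $1/3$ in Theorem \ref{thm_paths}, and cannot bring the exponent in Theorem \ref{thm_length} below $n/3$.

\begin{prop}\label{prop_morita}
Let $k=\mathbb{C}$ and let the coefficients of $f\colon V_r\to A(a,b)$ be algebraically independent over $\mathbb{Q}$. Let $R$ be a DG algebra of finite dimension $D$ such that $\cC_f$ is quasi-equivalent to a full DG subcategory of the category of perfect $R$-modules. Then
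$$
2D^3+N^2\geq d_{ab}\dim V_r .
$$
\end{prop}

\begin{proof}
We have $R=R_0\otimes_{k_0}\mathbb{C}$, where $k_0\subset\mathbb{C}$ is an algebraically closed field of transcendence degree at most $D^3+D^2$ over $\mathbb{Q}$.

First we show that an exceptional perfect $R$-module $E$ is defined over $k_0$. It comes from a perfect module $E_B$ over $R_0\otimes B$ for a finitely generated $k_0$-subalgebra $B\subset\mathbb{C}$. Since $R_0$ is finite dimensional, perfect $R_0\otimes B$-modules and the complexes of morphisms between them are perfect over $B$. After inverting an element of $B$ we may assume that $\RHom(E_B,E_B)\simeq B$. Let $E_y$ be the fibre of $E_B$ at a $k_0$-point $y$. The complex $\RHom(E_y\otimes B,E_B)$ has fibre $k_0\cdot\id$ at $y$, so near $y$ it is quasi-isomorphic to a free module of rank one in degree zero. A generator gives a morphism $E_y\otimes B\to E_B$, defined near $y$, whose cone has zero fibre at $y$. The cone then vanishes in a neighbourhood of $y$. Hence $E\simeq E_y\otimes_{k_0}\mathbb{C}$.

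It follows that $\cC_f$ has a minimal model defined over $k_0$. By Lemma \ref{lem_invariant} the coefficients of $f$ belong to the field generated over $k_0$ by the entries of the matrix of $g_1$. This field has transcendence degree at most $D^3+D^2+N^2$ over $\mathbb{Q}$.
\end{proof}

\begin{rem}
By \cite[Theorem 5.8]{Or1} every exceptional DG category is the DG category of an exceptional collection on some smooth projective variety. Thus the lower bounds occur in geometry. These collections need not be full, and we do not know whether Corollary \ref{cor_variety} is sharp for full collections on varieties. Neither do we know whether the factor $2^{5\sqrt{\log_2P}}$ in Theorem \ref{thm_paths} can be replaced by a power of $N$.
\end{rem}

\section{Applications}

\subsection*{Growth rates}

Let $\delta(\cC)$ be the least dimension of an ordered model of an exceptional DG category $\cC$.

\begin{cor}
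The following estimates hold with absolute implied constants.
\begin{enumerate}
\item The maximum of $\delta(\cC)$ over the categories with $n$ objects and $d_{ij}\leq d$ is $(d+1)^{n/3+O(\sqrt n)}$.
\item The maximum of $\delta(\cC)$ over the categories with $\dim H(\cC)\leq N$ is $2^{2N/15+O(\sqrt N)}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We have $N\leq n^2d$ and $P\leq n^2(d+1)^n$, so Theorem \ref{thm_paths} gives the upper bound. If all $d_{ij}$ are equal to $d$ then $P(1,n)=d(d+1)^{n-2}$, and Theorem \ref{thm_lower}(1) gives the lower bound.

(2) Let $c_j$ and $p_j$ be the numbers of arrows and of paths ending at $j$. Then $p_j\leq1+c_j\max_{i<j}p_i$, and by induction $p_j\leq j\prod_{i\leq j}\max(c_i,1)$. For every integer $c\geq0$ we have $\max(c,1)\leq4^{(c+1)/5}$. As $\sum_j(c_j+1)\leq N$, it follows that $P\leq N^24^{N/5}$, and Theorem \ref{thm_paths} gives the upper bound.

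For the lower bound we may assume that $N\geq12$. Take $n=\lfloor(N+3)/5\rfloor$, $d_{i,i+1}=4$ and $d_{1n}=1$, with the other $d_{ij}$ equal to zero. The cohomology has dimension $5n-3\leq N$ and $P(1,n)\geq4^{n-1}$. Now apply Theorem \ref{thm_lower}(1).
\end{proof}

\subsection*{Filtered $A_\infty$ algebras}

The Auslander construction of \cite{RRV} carries Theorem \ref{thm_length} over to algebras which are not ordered.

\begin{cor}
Let $\Lambda$ be a strictly unital $A_\infty$ algebra of dimension $d$ with a filtration $\Lambda=F^0\supset F^1\supset\ldots\supset F^n=0$ by graded subspaces, $n\geq2$. Assume that $\Lambda/F^1=k$ and $m_s(F^{i_1},\ldots,F^{i_s})\subset F^{i_1+\ldots+i_s}$ for all $s$ and $i_1,\ldots,i_s$. Then $\Lambda$ is $A_\infty$-quasi-isomorphic to a DG algebra of dimension at most $n^4(2d+2)^{\lceil n/3\rceil}$. For every $n$ the exponent is optimal.
\end{cor}

\begin{proof}
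In \cite[Section 3 and the proof of Proposition 3.3]{RRV} the authors construct modules $T_0,\ldots,T_{n-1}$ and $T_n=0$ over an $A_\infty$ category, with distinguished triangles $T_{i+1}\to T_i\to S_i$. The endomorphism DG algebra of $T_0$ is quasi-isomorphic to $\Lambda$, up to passing to the opposite algebra. The complex $\RHom(T_j,S_i)$ is quasi-isomorphic to $F^{i-j}/F^{i-j+1}$ for $j\leq i$ and to zero for $j>i$.

By the triangles, $\RHom(S_j,S_i)$ is zero for $j>i$, is $k$ for $j=i$, and has cohomology of dimension at most $d$ for $j<i$. So the $S_i$ form an exceptional DG category with $n$ objects. Let $\cD$ be its model given by Theorem \ref{thm_length}. The module $T_0$ is an iterated extension of the $S_i$, each occurring once. It therefore corresponds to a twisted complex over $\cD$ containing every object once. The endomorphism algebra of this twisted complex has dimension $\dim\cD$.

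Optimality is clear for $n\leq3$. For $n\geq4$ take the subalgebra $k\oplus V\oplus A(1,n)$ of the total algebra of $A_f$ from the proof of Theorem \ref{thm_lower}(2), with $F^1=V\oplus A(1,n)$ and $F^2=\ldots=F^{n-1}=A(1,n)$. In the notation of that proof it has dimension $nd+1$. The proof and Lemmas \ref{lem_invariant} and \ref{lem_trees} use only the components of degrees one and two, so the lower bound $d^{\lceil n/3\rceil}/n^2$ holds for this subalgebra as well.
\end{proof}

\end{document}
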